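\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title[Critical and supercritical equations and stationary varifolds]{Positive solutions to critical and supercritical equations and stationary varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 35J91; Secondary 35B33, 35B45, 49Q20}
\keywords{Critical exponent, Supercritical exponent, Pohozaev identity, A priori bounds, Stationary varifolds}

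\begin{abstract}
We find a geometric obstruction to positive solutions of
\[
-\Delta u=u^p\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,
\]
valid for every $N\ge3$ and every $p\ge\frac{N+2}{N-2}$. Put $d_p=N-\frac{2(p+1)}{p-1}$. If $p$ is supercritical, then in any smooth bounded domain the normalized energies of solutions with unbounded energy subconverge to a stationary varifold of dimension $d_p$. This gives a priori energy bounds in all $k$-convex domains when $p\ge\frac{N-k+2}{N-k-2}$. If $p$ is critical or supercritical, thin neighbourhoods of a compact manifold with boundary have no positive solution unless the manifold carries a stationary varifold of dimension $\max\{d_p,1\}$. Both results follow from a new lower bound for the stress-energy tensor of a positive solution.
\end{abstract}

\maketitle

\section{Introduction}

We study how the shape of a domain restricts the solutions of the problem
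\begin{equation}\label{main}
\left\{\begin{array}{ll}
-\Delta u=u^p,\quad u>0, &\hbox{ in }\Omega,\\
u=0, &\hbox{ on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^N$ is smooth and bounded, $N\ge3$ and $p\ge p_S:=\frac{N+2}{N-2}$. All solutions are classical, that is, they belong to $C^2(\overline\Omega)$.

\medskip

There is no solution in a star-shaped domain, by Pohozaev \cite{Po}, and there is one in an annulus, by Kazdan and Warner \cite{KW}. For $p=p_S$, Bahri and Coron \cite{BC} found a solution whenever $H_j(\Omega;\mathbb Z_2)\ne0$ for some $j\ge1$. Topology does not settle the matter. Dancer \cite{Da} and Ding \cite{Di} found solutions in contractible domains, and Passaseo \cite{Pa} found domains homotopy equivalent to $S^k$ with no solution for $p\ge\frac{N-k+2}{N-k-2}$. We refer to Brezis \cite{Br} for the questions behind these works.

\medskip

Outside star-shaped domains, much less is known about non-existence and a priori bounds. The main tool is the identity
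\begin{equation}\label{poho}
\frac12\int_{\partial\Omega}|\nabla u|^2\,Z\cdot\nu+\int_\Omega DZ:T=0,\qquad
T:=\Big(\frac12|\nabla u|^2-F(u)\Big)I-\nabla u\otimes\nabla u,
\end{equation}
which holds for every $C^1$ vector field $Z$ (see \cite{PS}). Here $\nu$ is the outer normal and $F$ is the primitive of the nonlinearity. It is usually combined with the trivial upper bound $T\le(\frac12|\nabla u|^2-F)I$, as in \cite{DZ,MP,PPS,Pa,Sc}. This requires an outward field whose symmetric gradient is at most $(\theta\dive Z)I$, where
\[
\theta:=\frac12-\frac1{p+1}.
\]
For $p=p_S$ we have $\theta=1/N$, so $Z$ must be conformal, and for $p$ close to $p_S$ it must be almost conformal. For example, Molle and Passaseo \cite{MP} prove non-existence in thin tubes around arcs for $p>p_S$. Around a manifold of dimension $m\ge2$, even a contractible one, they need $p>\frac{N-m+2}{N-m-2}$. At the critical exponent, some special domains which are not star-shaped were treated in \cite{CCL}.

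\medskip

In this paper we show that for \emph{positive} solutions the tensor $T$ also has a lower bound: up to errors of lower order, $T\ge0$. In mechanical terms, a positive solution can be stretched but not compressed. As a result, conformal fields can be replaced by gradients of convex functions, and the obstruction becomes a question about geodesics and minimal submanifolds.

\medskip

To state the results, let $M\subset\R^N$ be a compact connected smooth submanifold of dimension $m\in\{1,\dots,N\}$, possibly with boundary, and let $n$ be its outer conormal. Let $d>0$ be a real number. A \emph{stationary $d$-varifold in $M$} consists of a probability measure $\mu$ on $M$, called its weight, and a Borel field $A(x)$ of symmetric endomorphisms of $T_xM$ with
\[
0\le A\le I,\qquad \tr A=d,
\]
such that for some finite measure $P\ge0$ on $\partial M$
\begin{equation}\label{stat}
\int_M A:\nabla X\,d\mu+\int_{\partial M}X\cdot n\,dP=0\quad\hbox{for every $C^1$ tangent field $X$ on $M$}.
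\end{equation}
If $d$ is an integer, $A$ is an average of projections onto $d$-planes. We then recover the usual notion, with $\partial M$ acting as an obstacle. A closed geodesic of $M$, which may wrap around the boundary, is an example with $d=1$. All values $d\le1$ give the same notion, up to multiplying $A$ by a constant. Set
\[
d_p:=N-\frac1\theta=N-\frac{2(p+1)}{p-1}.
\]
Thus $d_p=0$ for $p=p_S$, and $d_p=k$ for $p=\frac{N-k+2}{N-k-2}$.

Our first result concerns an arbitrary fixed domain.

\begin{theorem}\label{thm1}
Let $\Omega$ be a smooth bounded domain and let $p>p_S$. Let $u_j$ be solutions of
\begin{equation}\label{BN}
-\Delta u=\lambda u+u^p,\quad u>0\ \hbox{ in }\Omega,\qquad u=0\ \hbox{ on }\partial\Omega,
\end{equation}
with $\lambda=\lambda_j\ge0$ and $E_j:=\int_\Omega|\nabla u_j|^2\to\infty$. Then a subsequence of the measures $E_j^{-1}|\nabla u_j|^2dx$ converges to the weight of a stationary $d_p$-varifold in $\overline\Omega$.
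\end{theorem}

Our second result includes the critical exponent. Suppose $m<N$. Extend $M$ to a slightly larger manifold $M'$ without boundary, and write $M=\{\psi\le0\}$ with $\psi$ smooth on $M'$ and $d\psi\neq0$ on $\{\psi=0\}$. Fix a smooth convex function $b$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For small $\epsilon>0$ the set
\begin{equation}\label{tube}
\Omega_\epsilon:=\Big\{x+y:\ x\in M',\ y\perp T_xM',\ \frac{|y|^2}{\epsilon^2}+b\Big(\frac{\psi(x)}{\epsilon}\Big)<1\Big\}
\end{equation}
is a smooth domain homotopy equivalent to $M$. It is the tube of radius $\epsilon$ around $M$, with a rounded rim.

\begin{theorem}\label{thm2}
Let $1\le m<N$ and $p\ge p_S$. If \eqref{main} has a solution in $\Omega_\epsilon$ for a sequence $\epsilon\to0$, then $M$ carries a stationary $\max\{d_p,1\}$-varifold.
\end{theorem}

Here are two situations in which there is no such varifold. Let $\kappa_1\le\dots\le\kappa_{N-1}$ be the principal curvatures of $\partial\Omega$, positive for a ball. For $0<d<N-1$ with integer part $k$, call $\Omega$ \emph{$d$-convex} if $\kappa_1+\dots+\kappa_k+(d-k)\kappa_{k+1}\ge0$ on $\partial\Omega$.

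\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $p>p_S$ and let $\Omega$ be $d_p$-convex. Then all solutions of \eqref{BN}, for all $\lambda\ge0$, satisfy $\int_\Omega|\nabla u|^2\le C(\Omega,p)$. In particular this holds in every $k$-convex domain, $1\le k\le N-3$, when $p\ge\frac{N-k+2}{N-k-2}$.
\item[(ii)] Let $p\ge p_S$ and $m<N$. If $M$, with its intrinsic distance, is a {\rm CAT(0)} space, then \eqref{main} has no solution in $\Omega_\epsilon$ for $\epsilon$ small.
\end{itemize}
\end{corollary}

Arcs and simply connected surfaces of non-positive Gauss curvature are CAT(0), whatever the shape of their boundary \cite{ABB2}. So (ii) applies, in every dimension $N$, to thin plates over any simply connected plane domain. By \cite{BC}, simple connectedness cannot be dropped there when $p=p_S$.

The dimension in Theorem \ref{thm2} is sharp. A closed manifold $M$ carries a stationary $d$-varifold exactly when $d\le m$, and Pacard, Pacella and Sciunzi \cite{PPS} constructed solutions along a sequence $\epsilon\to0$ whenever $d_p<m$. Positivity is essential for the lower bound on $T$: for radial sign-changing solutions of large energy in an annulus, the limit tensor in the proof of Theorem \ref{thm1} has the negative eigenvalue $1-1/\theta$. Our conditions are necessary ones. We do not prove that every stationary varifold produces solutions.

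\medskip

Our starting point was the paper of Guo, Li, Pistoia and Yan \cite{GLPY}. They crown the radial solution $u_0$ of an annulus with a ring of bubbles, placed where $r^{\frac{N-2}2}u_0(r)$ is maximal. That circle is a closed geodesic of the metric $u_0^{4/(N-2)}dx^2$, so a chain of bubbles of one sign behaves like a stretched string. We show that such behaviour is forced by the sign, with no assumption on symmetry, energy or profile.

For sequences of \emph{bounded} energy, the concentration set in the supercritical problem was analysed by Wang and Wei \cite{WW} through the monotonicity formula. In Theorem \ref{thm1} the energy is unbounded, and the point is the sign of $A$. Our lower bound plays the role which Modica's inequality \cite{Mo} and the discrepancy estimate of \cite{HT} play for the Allen--Cahn equation. Unlike Modica's inequality, it holds only after integration.

To prove it, we replace $u$ by its minimum over segments of length $2h$ with a fixed direction. This gives a decreasing family of supersolutions, and we measure the energy which they lose along their ridges as $h$ increases. The idea of moving the level intervals of $u$ on parallel lines comes from Brock's continuous Steiner symmetrization \cite{Bro}. At the critical exponent \eqref{poho} has no room for errors, and we use Schoen's Harnack inequality \cite{LZ} to keep all errors away from the bubbles.

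\medskip

Section \ref{s2} contains the lower bound for $T$. In Section \ref{s3} we estimate its error terms, and in Section \ref{s4} we prove the two theorems. Corollary \ref{cor} is proved in Appendix A.

\section{The tension inequality}\label{s2}

In this section $f\in C^1([0,\infty))$ is any convex non-decreasing function with $f(0)=0$, and $F(s)=\int_0^sf$. By convexity,
\begin{equation}\label{trap}
F(s)-F(s')\le\tfrac12\big(f(s)+f(s')\big)(s-s')\qquad\hbox{for }s\ge s'\ge0.
\end{equation}
Let $u$ be a positive solution of $-\Delta u=f(u)$ in a smooth bounded domain $\Omega$, with $u=0$ on $\partial\Omega$. We extend $u$ by zero and define $T$ as in \eqref{poho}.

Fix a unit vector $e$ and write $u_e=e\cdot\nabla u$. If $x\in\Omega$ and $u_e(x)\ne0$, let $J(x)$ be the component of $\{u>u(x)\}\cap(x+\R e)$ which has $x$ as an endpoint. If $u_e(x)=0$, let $J(x)=\emptyset$. For $H>0$ put
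\[
\cL_H:=\{x\in\Omega:\ |J(x)|\ge2H\}.
\]
For a weight $\eta\in C_c^\infty(\R^N)$, $\eta\ge0$, put
\[
\eta_H:=\eta+H\|\nabla\eta\|_\infty,\qquad \omega(x):=\sup_{J(x)}|\nabla\eta|,
\]
with $\omega(x)=0$ if $J(x)$ is empty.

\begin{proposition}\label{tension}
For all $e$, $H$ and $\eta$ as above,
\begin{equation}\label{TI}
\int_\Omega\eta\,T(e,e)\ge-\int_{\cL_H}\eta\,u_e^2-\frac H2\int_{\partial\Omega}\eta_H|\nabla u|^2|e\cdot\nu|
-2H\int_\Omega\omega|\nabla u|^2-\frac14\int_\Omega|\Delta\eta|\,u^2 .
\end{equation}
\end{proposition}

If $\Omega$ is an interval of length $2H$ and $\eta$ is constant, the two sides of \eqref{TI} are equal.

\begin{proof}
We use coordinates $x=(t,x')$ with $e=\partial_t$.

\smallskip
\emph{Step 1. Truncation.} For small $\sigma>0$ choose a smooth convex function $\Phi$ with $\Phi=0$ on $[0,\sigma]$, $\Phi'>0$ on $(\sigma,\infty)$, $\Phi'=1$ on $[2\sigma,\infty)$ and $\Phi''\le C/\sigma$. Then $v:=\Phi(u)\in C^2_c(\R^N)$, and
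\[
-\Delta v\ge f(v)-g,\qquad g:=(\Delta v+f(v))_+ .
\]
The function $g$ is continuous and vanishes outside $\{\sigma\le u\le2\sigma\}$. On this set $g\le\Phi''(u)|\nabla u|^2+f(2\sigma)$. Hence $gv$ is bounded uniformly in $\sigma$. Since $\int\Phi''\Phi'=\frac12$, the coarea formula and Hopf's lemma give
\begin{equation}\label{glim}
\limsup_{\sigma\to0}\int\eta_H\,g\,|v_t|\le\frac12\int_{\partial\Omega}\eta_H|\nabla u|^2|e\cdot\nu| .
\end{equation}
At a point where $v_t\ne0$, the interval $J(x)$ is the same for $v$ as for $u$.

\smallskip
\emph{Step 2. Erosion.} For $h\ge0$ define
\[
v_h(x):=\min_{|s|\le h}v(x+se).
\]
We write $x^*=x+se$ for any point where the minimum is attained, and $g_h(x)$ for the least value of $g(x^*)$. The function $v_h(x)$ is Lipschitz in $(h,x)$ and non-increasing in $h$. As a minimum of translates of $v$, it is semiconcave in $x$, uniformly in $h$. In particular $h\mapsto v_h$ is continuous in $H^1(\R^N)$.

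We have $v_{h'}(z)\le v(z+\frac{h'}{h}se)$, with equality at $(h',z)=(h,x)$. Therefore, for almost every $(h,x)$ and every $x^*$,
\begin{equation}\label{touch}
\nabla v_h(x)=\nabla v(x^*),\qquad D^2v_h(x)\le D^2v(x^*),\qquad-\partial_hv_h(x)=|v_t(x^*)| .
\end{equation}
If $v_t(x^*)\ne0$, then $x=x^*+h\,{\rm sgn}(v_t(x^*))\,e$. So, on the set where $\partial_hv_h\neq0$, the map $x\mapsto x^*$ is injective and is piecewise a translation. It follows that for almost every $h$ and every measurable $G\ge0$
\begin{equation}\label{change}
\int G(x^*)\,|\partial_hv_h(x)|\,dx\le\int G\,|v_t| .
\end{equation}
By Sard's theorem on each line, we also have $x\in J(x^*)$ for almost every $x$ in that set. In particular $|\nabla\eta(x)|\le\omega(x^*)$ there.

\smallskip
\emph{Step 3. Ridges.} Fix $x'$ and regard $v$ as a function of $t$. Call a pair $t_-<t_+$ an \emph{arch} if
\[
v(t_-)=v(t_+)<v\ \hbox{ on }(t_-,t_+),\qquad \alpha:=v_t(t_-)>0,\qquad\beta:=-v_t(t_+)>0 .
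\]
Let $t_0$ be its midpoint and $2h$ its length. Since $v_h(t)\le\min\{v(t-h),v(t+h)\}$, with equality at $t_0$, the derivative $\partial_tv_h$ drops by at least $\alpha+\beta$ at $t_0$. As $\tau\downarrow0$ we also have
\[
v_{h-\tau}(t_0)=v(t_-)+\tau\min\{\alpha,\beta\}+o(\tau),\qquad
v_{h+\tau}(t_0)\le v(t_-)-\tau\max\{\alpha,\beta\}+o(\tau),
\]
and so
\begin{equation}\label{speed}
\liminf_{\tau\downarrow0}\frac{v_{h-\tau}(t_0)-v_{h+\tau}(t_0)}{2\tau}\ge\frac{\alpha+\beta}2 .
\end{equation}

Let $j_h$ be the measure on $\R^N$ obtained by integrating $\sum(\alpha+\beta)\delta_{(t_0,x')}$ with respect to $x'$, where the sum runs over the arches of length $2h$. It is singular with respect to Lebesgue measure. By slicing, it is bounded above by the singular part of $-\partial_t^2v_h$. By semiconcavity, the singular part of $-D^2v_h$ is positive semidefinite. Using \eqref{touch} for the absolutely continuous part, we obtain the inequality of measures
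\begin{equation}\label{super}
-\Delta v_h\ge f(v_h)-g_h+j_h .
\end{equation}

\smallskip
\emph{Step 4. The loss of energy.} Put
\[
E(h):=\int\eta\Big(\frac12|\nabla v_h|^2-F(v_h)\Big),\qquad
\Lambda_h:=\eta\,j_h-\big(\eta\,g_h+|\nabla\eta||\nabla v_h|\big)\,dx .
\]
Let $\tau>0$ and $w=v_h-v_{h+\tau}\ge0$. An integration by parts gives
\[
\begin{split}
E(h)-E(h+\tau)={}&\frac12\int\eta\,w\,d\big(-\Delta v_h-\Delta v_{h+\tau}\big)-\frac12\int w\,\nabla\eta\cdot\nabla(v_h+v_{h+\tau})\\
&-\int\eta\big(F(v_h)-F(v_{h+\tau})\big).
\end{split}
\]
By \eqref{super} and \eqref{trap}, this is at least $\frac12\int w\,d(\Lambda_h+\Lambda_{h+\tau})$. Divide by $\tau$ and integrate over $h\in(0,H)$. The negative part of $\Lambda_h$ has bounded density, and $w\le C\tau$. Hence, as $\tau\to0$,
\[
E(0)-E(H)\ge\int_\tau^H\!\!\int\frac{v_{h-\tau}-v_{h+\tau}}{2\tau}\,d\Lambda_h\,dh-o(1).
\]
For the term with $j_h$ we use Fatou's lemma and \eqref{speed}. For the other terms we use dominated convergence and Step 2. This gives
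\begin{equation}\label{loss}
E(0)-E(H)\ge\int\!\!\int_0^H\sum\eta(t_0,x')\frac{(\alpha+\beta)^2}2\,dh\,dx'-H\int\big(\eta_Hg+\omega|\nabla v|\big)|v_t| .
\end{equation}

For fixed $x'$ the arches form a one-dimensional $C^1$ manifold. It is locally parametrized by the level $s=v(t_\pm)$, and along it $|dh/ds|=\frac{\alpha+\beta}{2\alpha\beta}$. Moreover
\[
\frac{(\alpha+\beta)^2}2\cdot\frac{\alpha+\beta}{2\alpha\beta}\ge\alpha+\beta=|v_t(t_-)|+|v_t(t_+)| .
\]
By Sard's theorem, for almost every $s>0$ all components of $\{v(\cdot,x')>s\}$ are arches. For an arch of length less than $2H$ we have $\eta(t_0,x')\ge(\eta-H\omega)(t_\pm,x')$. By the one-dimensional coarea formula, the first term on the right of \eqref{loss} is therefore at least $\int_{\Omega\setminus\cL_H}(\eta-H\omega)v_t^2$. Since $|\nabla v|\le|\nabla u|$, we get
\begin{equation}\label{loss2}
E(0)-\int\eta\,v_t^2\ge E(H)-\int_{\cL_H}\eta\,u_e^2-H\int\eta_Hg|v_t|-2H\int\omega|\nabla u|^2 .
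\end{equation}

\smallskip
\emph{Step 5. The remaining energy.} By \eqref{trap} we have $2F(s)\le sf(s)$. Testing \eqref{super} with $\eta v_H$, we find
\[
E(H)\ge\frac12\int\eta\big(|\nabla v_H|^2-v_Hf(v_H)\big)\ge\frac14\int v_H^2\,\Delta\eta-\frac12\int\eta\,g_Hv_H .
\]
Here $0\le v_H\le u$. The function $g_Hv_H$ is bounded uniformly in $\sigma$, and it vanishes at $x$ unless $\sigma\le\min_{|s|\le H}u(x+se)\le2\sigma$. So the last integral tends to $0$ as $\sigma\to0$. The left-hand side of \eqref{loss2} tends to $\int\eta\,T(e,e)$. Together with \eqref{glim}, this proves \eqref{TI}.
\end{proof}

The first error term in \eqref{TI} will be small because long intervals have few endpoints. Let $\widehat u(x)$ be the supremum of $\min_Su$ over the closed segments $S\ni x$ of length $H$ parallel to $e$. Clearly $\widehat u\le u$.

\begin{lemma}\label{count}
For every $\gamma>0$,
\[
\int_{\cL_H}\eta\,u^\gamma|u_e|\le\frac1H\int_\Omega\eta_H\,\widehat u^{\,\gamma+1}.
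\]
\end{lemma}

\begin{proof}
Fix a line parallel to $e$ and a level $s>0$. To each $x\in\cL_H$ on this line with $u(x)=s$, attach the subinterval of $J(x)$ of length $H$ adjacent to $x$. These subintervals are disjoint. On each of them $\widehat u\ge s$ and $\eta_H\ge\eta(x)$. Hence $\sum_x\eta(x)\le H^{-1}\int_{\{\widehat u\ge s\}}\eta_H\,dt$. Multiply by $s^\gamma$, and integrate over $s$ and over all lines.
\end{proof}

\section{Estimates of the error terms}\label{s3}

Let $\delta(x)=\dist(x,\partial\Omega)$, and let $\pi x$ be a point of $\partial\Omega$ nearest to $x$. In this section we assume:
\begin{equation}\label{ball}
\hbox{$\Omega$ has interior and exterior tangent balls of radius $2$ at every boundary point.}
\end{equation}
This can always be achieved by scaling. In normal coordinates it gives, for $0<s\le1$,
\begin{equation}\label{layer}
\int_{\{\delta<s\}}\eta(x)|\nabla u(\pi x)|^2dx\le C(N)\,s\int_{\partial\Omega}\eta_1|\nabla u|^2 .
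\end{equation}

We begin with the supercritical case. We denote by $\cM$ the Hardy--Littlewood maximal operator and put $G:=(\cM(u^p))^{\frac{p+1}p}$. By the maximal theorem,
\begin{equation}\label{max}
\int_\Omega G\le C\int_\Omega u^{p+1},\qquad\int_\Omega u\,\cM u\le C\int_\Omega u^2 .
\end{equation}

\begin{lemma}\label{long}
Let $u$ solve \eqref{BN} with $\lambda\ge0$. For all $H,K>0$ and $0<s\le1$,
\[
\int_{\cL_H}\eta\,u_e^2\le C\int_\Omega\eta\big(K^{-\frac1p}G+\lambda u\,\cM u\big)
+\frac CH\int_\Omega\eta_H\Big(K^{\frac12}u^{\frac{p+3}2}+\frac{u^2}s\Big)+Cs\int_{\partial\Omega}\eta_1|\nabla u|^2,
\]
where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Put $f=\lambda u+u^p$. We claim that at every $x\in\Omega$
\begin{equation}\label{dich}
\hbox{either}\quad|\nabla u|^2\le Cu\,\cM f,\qquad\hbox{or}\quad|\nabla u|\le C\frac u\delta\ \hbox{ and }\ \frac u\delta\le C|\nabla u(\pi x)| .
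\end{equation}
The argument is a local form of Hedberg's \cite{He}. For $0<r\le\delta(x)$ write $u=h+w$ in $B_r(x)$, where $h$ is harmonic and $w=0$ on $\partial B_r(x)$. Then $0\le h\le u$, so $|\nabla h(x)|\le Nu(x)/r$. Green's formula gives
\[
w(x)\le C_0r^2\cM f(x),\qquad|\nabla w(x)|\le C_0r\cM f(x).
\]
Define $r_0$ by $2C_0r_0^2\cM f(x)=u(x)$. If $r_0\le\delta(x)$, the choice $r=r_0$ gives the first alternative. Otherwise take $r=\delta(x)$. Then $|\nabla u(x)|\le Cu(x)/r$ and $h(x)\ge u(x)/2$. By Harnack's inequality, $u(y)\ge h(y)\ge c\,u(x)(1-|y-x|/r)$ in $B_r(x)$. Letting $y\to\pi x$ we obtain the second alternative.

We apply \eqref{dich}, distinguishing whether $\cM(u^p)\ge Ku^p$ or not, and whether $\delta\ge s$ or not. At every point, $u_e^2$ is then bounded by a constant times one of
\[
\lambda u\,\cM u,\qquad K^{-\frac1p}G,\qquad K^{\frac12}u^{\frac{p+1}2}|u_e|,\qquad s^{-1}u|u_e|,\qquad{\bf 1}_{\{\delta<s\}}|\nabla u(\pi x)|^2 .
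\]
We conclude by Lemma \ref{count} and \eqref{layer}.
\end{proof}

For $p=p_S$ this estimate is not enough, because the energy of a concentrated bubble is much larger than the boundary term in \eqref{poho}. From now on we also assume
\begin{equation}\label{width}
\delta\le R\quad\hbox{in }\Omega .
\end{equation}
In the rest of the section the constants $c,C>0$ depend only on $N$, $p$ and $R$, unless indicated.

We use two known facts on positive solutions of $-\Delta u=u^{p_S}$. The first is Schoen's Harnack inequality (see \cite{LZ}): a solution in a ball $B_{3r}$ satisfies
\begin{equation}\label{schoen}
\sup_{B_r}u\cdot\inf_{B_{2r}}u\le C(N)\,r^{2-N}.
\end{equation}
The second is the standard small energy estimate, which follows from Moser iteration and Harnack's inequality. There is $\epsilon_0(N)>0$ such that a solution in $B_r(x)$ with $\int_{B_r(x)}u^{p_S+1}\le\epsilon_0$ satisfies
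\begin{equation}\label{epsreg}
u(x)+r|\nabla u(x)|\le C(N)\inf_{B_{r/4}(x)}u .
\end{equation}

\begin{lemma}\label{cores}
Let $p=p_S$ and let $u$ solve \eqref{main}. There are a function $a:\overline\Omega\to(0,C]$ and finitely many open balls $B_i=B_{r_i}(z_i)$, with $c\le r_i\le\frac1{10}$, such that the balls $3B_i$ are disjoint and compactly contained in $\Omega$, and:
\begin{itemize}
\item[(i)] $a(x)\le Ca(z)$ if $x$ and $z$ are joined in $\overline\Omega$ by a path of length at most $1$;
\item[(ii)] $u\ge c\,a\min\{\delta,1\}$ in $\Omega$, $|\nabla u|\ge c\,a$ on $\partial\Omega$, and $\int_\Omega a^2\le C\int_{\partial\Omega}|\nabla u|^2$;
\item[(iii)] $u+|\nabla u|\le Ca$ outside $\bigcup B_i$;
\item[(iv)] if $u(x)\le Ka(x)$, then $|\nabla u(x)|\le C(K)a(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1. The function $a$.} Put $\bar x=x$ if $\delta(x)\ge1$, and $\bar x=\pi x-\nu(\pi x)$ otherwise. Then $B_1(\bar x)\subset\Omega$, and the map $x\mapsto\bar x$ increases lengths of paths by at most a constant factor. Define
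\[
a(x):=\inf_{B_{1/2}(\bar x)}u .
\]
Since $-\Delta u\ge a(x)^{p-1}u$ in $B_{1/2}(\bar x)$, the number $a(x)^{p-1}$ is at most the first Dirichlet eigenvalue of this ball. So $a\le C$.

Since $u$ is superharmonic, $u(y)\ge c\,a(x)(1-|y-\bar x|)$ in $B_1(\bar x)$. This gives (i) and the first two claims of (ii). By \eqref{width} it follows that $a(x)\le C|\nabla u(z)|$ for all $z$ in the geodesic ball of $\partial\Omega$ with centre $\pi x$ and radius $1$. Averaging over $z$ and integrating in $x$ gives the third claim. Comparison with harmonic functions in $B_1(\bar y)$ also gives
\begin{equation}\label{weak}
\inf_{B_r(y)}u\le C(r)\,a(y)\qquad\hbox{if }r\le\min\{\delta(y),1\}.
\end{equation}

\smallskip
\emph{Step 2. Points near the boundary.} We adapt the argument of \cite{FLN}. By \eqref{ball} there is a small $\tau_0(N)>0$ with the following property. If $\tau=\dist(z,\Omega)\in(0,\tau_0]$, then a ray from $z$ which meets $\overline\Omega$ within distance $2\tau$ stays in $\Omega$ from there up to distance $5\tau$. Hence, for $\tau<r\le2\tau$, the inversion in $\partial B_r(z)$ maps $\Omega\cap B_r(z)$ into $\Omega$. The Kelvin transform of $u$ solves the same equation. It equals $u$ on the sphere and is positive on $\partial\Omega\cap B_r(z)$. We move $r$ from $\tau$ to $2\tau$, using the maximum principle in sets of small measure as in \cite{BeN}. This shows that $u$ lies below its Kelvin transform in $\Omega\cap B_r(z)$ for all these $r$. Equivalently, $|y-z|^{\frac{N-2}2}u(y)$ is non-decreasing along rays from $z$ in $\Omega\cap B_{2\tau}(z)$.

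Let $\rho=\rho(N)$ be small and let $\delta(x)\le\rho$. For $y\in B_\rho\big(x-\frac{\tau_0}2\nu(\pi x)\big)$ take $z=x+\tau_0\frac{x-y}{|x-y|}$. Then $0.9\,\tau_0\le\tau\le\tau_0$ and $|y-z|\le1.6\,\tau_0$, so $u(x)\le Cu(y)$. By \eqref{weak}, $u\le Ca$ in $\{\delta\le\rho\}$. Since $a\le C$, we also have $|\Delta u|\le Ca$ there. A barrier on the exterior ball and the interior gradient estimate now give
\begin{equation}\label{nearb}
u+|\nabla u|\le Ca\qquad\hbox{in }\{\delta\le\rho/2\}.
\end{equation}

\smallskip
\emph{Step 3. Interior points.} Put $\rho_1=\rho/100$ and let $\delta(x)\ge\rho/2$. By (ii) and \eqref{schoen}, $u\le C/a(x)$ in $B:=B_{10\rho_1}(x)$. The Green function of $2B$ gives $u(y)\ge c\int_B|y-z|^{2-N}u^p(z)\,dz$ for $y\in B$. With \eqref{weak} we deduce, for $r\le\rho_1$,
\begin{equation}\label{mass}
\int_Bu^p\le Ca(x),\qquad u(x)\ge c\,r^{2-N}\int_{B_r(x)}u^p .
\end{equation}
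Call such a point $x$ \emph{$r$-bad} if $\int_{B_r(x)}u^{p+1}>\epsilon_0$. In that case the bound $u\le C/a(x)$ gives
\begin{equation}\label{bad}
\int_{B_r(x)}u^p\ge c\,a(x),\qquad\hbox{and hence}\qquad u(x)\ge c\,r^{2-N}a(x).
\end{equation}
If $x$ is not $r$-bad, then \eqref{epsreg} and \eqref{weak} give
\begin{equation}\label{good}
u(x)+|\nabla u(x)|\le C(r)\,a(x).
\end{equation}
If $u(x)\le Ka(x)$, then by \eqref{bad} the point $x$ is not $r$-bad for some $r=r(K)$. With \eqref{nearb} and \eqref{good}, this proves (iv).

\smallskip
\emph{Step 4. The balls.} Take a maximal family of $r$-bad points whose balls of radius $r$ are disjoint. By \eqref{mass} and \eqref{bad}, a ball of radius $\rho_1$ contains at most $k_0$ of these points, where $k_0$ does not depend on $r$. Fix $r$ by $2r\,8^{2k_0}=\rho_1$. The balls of radius $2r$ around the chosen points cover all $r$-bad points.

Whenever the triples of two balls $B_s(z)$ and $B_{s'}(z')$ meet, replace both balls by $B_{4(s+s')}(z)$, which contains them. A ball formed from $k$ initial balls has radius at most $2r\,8^{k-1}$. By induction and the choice of $r$, we always have $k\le k_0$. The process therefore ends with balls $B_i$ whose triples are disjoint, whose radii lie in $[2r,\rho_1]$ and whose centres satisfy $\delta\ge\rho/2$. Now (iii) follows from \eqref{nearb} and \eqref{good}.
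\end{proof}

We can now state the estimate which is common to the two cases. Put
\[
\cN:=\int_\Omega|\nabla u|^2\ \ \hbox{ if }p>p_S,\qquad\cN:=\int_{\partial\Omega}|\nabla u|^2\ \ \hbox{ if }p=p_S,
\]
and $[\eta]:=\|\nabla\eta\|_\infty+\|D^2\eta\|_\infty$. We write $dS$ for the surface measure on $\partial\Omega$.

\begin{proposition}\label{unif}
Let $p\ge p_S$ and $\gamma=\min\{\frac1p,\frac12\}$. Assume \eqref{ball} and \eqref{width}, and let $u$ solve \eqref{main}. There are a smooth map $\Psi:\overline\Omega\to\overline\Omega$, equal to the identity if $p>p_S$, and a measure $\zeta\ge|\nabla u|^2dS$ on $\overline\Omega$, such that the push-forward $\widetilde T:=\Psi_\#(T\,dx)$ has the following properties.
\begin{itemize}
\item[(i)] $|\widetilde T|(\overline\Omega)+\zeta(\overline\Omega)\le C\cN$.
\item[(ii)] For every vector field $Z\in C^2(\overline\Omega)$,
\[
\Big|\frac12\int_{\partial\Omega}|\nabla u|^2Z\cdot\nu+\int DZ:d\widetilde T\Big|\le C\|D^2Z\|_\infty\,\cN .
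\]
\item[(iii)] For all $e$, $\eta$ and $H\ge1$,
\[
\int\eta\,d\widetilde T(e,e)\ge-CH^{-\gamma}\int\eta\,d\zeta-\frac H2\int_{\partial\Omega}\eta|\nabla u|^2|e\cdot\nu|-C(H)[\eta]\,\cN .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Let first $p>p_S$. Take $\zeta=(G+u^{p+1}+u^2)\,dx+|\nabla u|^2dS$. We have $\int u^{p+1}=\cN$, and so $\int|T|\le C\cN$. By \eqref{ball} and \eqref{width}, Poincar\'e's inequality gives $\int u^2\le C\cN$. Identity \eqref{poho}, with $Z$ a cut-off of $-\nabla\delta$, gives $\int_{\partial\Omega}|\nabla u|^2\le C\cN$. With \eqref{max} this proves (i). Statement (ii) is \eqref{poho}. Statement (iii) follows from Proposition \ref{tension} and Lemma \ref{long} with $K=H$ and $s=H^{-1/2}$, since $u^{\frac{p+3}2}\le u^2+u^{p+1}$.

Now let $p=p_S$ and use Lemma \ref{cores}. Choose cut-off functions $0\le\chi_i\le1$, supported in $3B_i$ and equal to $1$ on $2B_i$, with $C^2$ norms at most $C$. Put
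\[
\Psi(x)=x-\sum_i\chi_i(x)(x-z_i),\qquad\zeta=a^2dx+|\nabla u|^2dS .
\]
Thus $\Psi$ collapses $2B_i$ to $z_i$, and $\zeta(\overline\Omega)\le C\cN$.

(i) Outside $\bigcup B_i$ we have $|T|\le Ca^2$, because $u+|\nabla u|\le Ca\le C$ there. Since $\dive T=0$,
\[
\Big|\int_{2B_i}T\Big|=\Big|\int_{\partial(2B_i)}(T\nu)\otimes(x-z_i)\Big|\le Ca(z_i)^2\le C\int_{B_i}a^2 .
\]
Hence $|\widetilde T|(\overline\Omega)\le C\int a^2\le C\cN$.

(ii) Let $Z_i$ be the first order Taylor polynomial of $Z$ at $z_i$. Apply \eqref{poho} to $\widetilde Z=Z+\sum\chi_i(Z_i-Z)$. The matrix $D\widetilde Z-(DZ)\circ\Psi$ vanishes on every $2B_i$ and is bounded by $C\|D^2Z\|_\infty$. So its integral against $T$ is at most $C\|D^2Z\|_\infty\int a^2$ in absolute value.

(iii) Extend $\Psi$ by the identity, and apply Proposition \ref{tension} to $\widetilde\eta=\eta\circ\Psi$. We have $|\widetilde\eta-\eta|+[\widetilde\eta]\le C[\eta]$, and $\widetilde\eta$ is constant on every $2B_i$.

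Let $S\subset\Omega$ be a closed segment which is not contained in a single ball $B_i$, and let $x\in S$. Then $S$ contains a point outside $\bigcup B_i$ within distance $1$ of $x$. Hence $\min_Su\le Ca(x)$. This has two consequences. First, $\widehat u\le Ca$. Second, taking $S=\overline{J(x)}$, we get $u(x)\le Ca(x)$ whenever $x\in\cL_H$ or $\omega(x)\ne0$, where $\omega$ is formed with $\widetilde\eta$. By Lemma \ref{cores}(iv), $|\nabla u|\le Ca$ at all these points. Therefore
\[
\int_\Omega\omega|\nabla u|^2+\int_\Omega|\Delta\widetilde\eta|\,u^2\le C[\eta]\int_\Omega a^2\le C[\eta]\,\cN .
\]
Finally, let $s=H^{-1/2}$. By Lemma \ref{cores}(ii), on $\cL_H$ we have $u_e^2\le Cs^{-1}u|u_e|$ if $\delta\ge s$, and $u_e^2\le C|\nabla u(\pi x)|^2$ if $\delta<s$. Lemma \ref{count} and \eqref{layer} give
\[
\int_{\cL_H}\widetilde\eta\,u_e^2\le\frac C{sH}\int_\Omega\widetilde\eta_H\,a^2+Cs\int_{\partial\Omega}\widetilde\eta_1|\nabla u|^2
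\le CH^{-\frac12}\int\eta\,d\zeta+C(H)[\eta]\,\cN .
\]
Inserting these bounds in \eqref{TI} proves (iii).
\end{proof}

\section{The proof of the main theorems}\label{s4}

All limits of measures are weak-$*$ limits, and we pass to subsequences without comment.

\begin{proof}[Proof of Theorem \ref{thm1}]
After scaling we may assume \eqref{ball}. Testing \eqref{BN} with the first eigenfunction shows that $\lambda_j$ is bounded. Since $\int u_j^{p+1}\le E_j\to\infty$, H\"older's inequality gives
\begin{equation}\label{lower}
\int_\Omega u_j^2+\int_\Omega u_j^{\frac{p+3}2}=o(E_j).
\end{equation}
Let $E_j^{-1}\nabla u_j\otimes\nabla u_j\,dx\to B\mu$, where $\mu$ is a probability measure on $\overline\Omega$, $B\ge0$ and $\tr B=1$. For every smooth $\varphi$,
\begin{equation}\label{equi}
\int_\Omega\varphi\big(|\nabla u_j|^2-u_j^{p+1}\big)=\int_\Omega\Big(\frac12\Delta\varphi+\lambda_j\varphi\Big)u_j^2=o(E_j).
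\end{equation}
So $E_j^{-1}u_j^{p+1}dx\to\mu$ as well, and the tensors $T_j$ of the solutions satisfy
\begin{equation}\label{A}
E_j^{-1}T_j\,dx\to\theta A\mu,\qquad A:=I-\theta^{-1}B\le I,\qquad\tr A=N-\theta^{-1}=d_p .
\end{equation}
Identity \eqref{poho}, with a field such that $Z\cdot\nu=1$, gives $\int_{\partial\Omega}|\nabla u_j|^2\le CE_j$. Hence $(2\theta E_j)^{-1}|\nabla u_j|^2dS$ converges to a finite measure $P\ge0$. Passing to the limit in \eqref{poho}, we obtain \eqref{stat}.

It remains to prove that $A\ge0$. Combine Proposition \ref{tension} with Lemma \ref{long}, divide by $E_j$ and let $j\to\infty$. By \eqref{max} and \eqref{lower}, for all $K>0$ and $H,s\in(0,1]$ we get
\[
\theta\int\eta\,A(e,e)\,d\mu\ge-C\big(K^{-\frac1p}+s+H\big),
\]
where $C$ depends only on $\Omega$, $p$ and $\eta$. Let $K\to\infty$ and $s,H\to0$. Since $\eta\ge0$ and $e$ are arbitrary, $A\ge0$ holds $\mu$-almost everywhere.
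\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\emph{Step 1. Scaling.} We write points near $M$ as $x+y$, as in \eqref{tube}. Let $\Pi$ be the orthogonal projection onto the normal space of $M'$ at $x$. We extend $\psi$ and $\Pi$ so that they do not depend on $y$. With $b'=b'(\psi/\epsilon)\ge0$, the outer normal of $\Omega_\epsilon$ is
\begin{equation}\label{normal}
\nu=\frac1W\Big(\frac{2y}\epsilon+b'\,\nabla\psi\Big),\qquad W=\Big|\frac{2y}\epsilon+b'\,\nabla\psi\Big| .
\end{equation}
Here $\nabla\psi\perp y$, and $b'$ vanishes outside a $C\epsilon$-neighbourhood of $\partial M$. On $\partial\Omega_\epsilon$ we have $|y|^2\ge\epsilon^2/2$ or $b(\psi/\epsilon)\ge\frac12$. Therefore
\begin{equation}\label{nondeg}
c\le W\le C,\qquad\frac{|y|^2}{\epsilon^2}+b'\ge c\qquad\hbox{on }\partial\Omega_\epsilon .
\end{equation}
The second derivatives of the defining function in \eqref{tube} are $O(\epsilon^{-2})$ within distance $\epsilon$ of $\partial\Omega_\epsilon$. So, for $t=c_0\epsilon$ with $c_0$ small and fixed, the domains $t^{-1}\Omega_\epsilon$ satisfy \eqref{ball} and \eqref{width} with the same $R$.

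If $u_\epsilon$ solves \eqref{main} in $\Omega_\epsilon$, then $u=t^{\frac2{p-1}}u_\epsilon(t\,\cdot)$ solves it in $t^{-1}\Omega_\epsilon$. Apply Proposition \ref{unif} to $u$. Divide the measures $\widetilde T$, $\zeta$ and $\frac12|\nabla u|^2dS$ by $\cN$, and push them forward to $\overline{\Omega}_\epsilon$ by the dilation. Call the resulting measures ${\bf T}_\epsilon$, $\zeta_\epsilon$ and $P_\epsilon$. They are bounded, and $P_\epsilon\le\zeta_\epsilon$. Let ${\bf T}_\epsilon\to{\bf T}$ and $\zeta_\epsilon\to\zeta_0$. The limits are supported on $M$. We denote by ${\bf T}^\top$ and ${\bf T}^\perp$ the tangential and normal blocks of ${\bf T}$.

Let $Z$ be a fixed smooth field near $M$. Proposition \ref{unif}(ii), applied to $t^{-1}Z(t\,\cdot)$, reads
\begin{equation}\label{pohoe}
\frac1t\int Z\cdot\nu\,dP_\epsilon+\int DZ:d{\bf T}_\epsilon=O(\epsilon).
\end{equation}

\smallskip
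\emph{Step 2. Tangential fields.} Let $X$ be a smooth tangent field on $M'$, and let $S_y$ be the shape operator in the direction $y$. Take the horizontal lift $Z(x+y)=X(x)-S_yX(x)$. Then $Z\cdot y=0$ and $Z\cdot\nabla\psi=X\psi$. On $M$ the two off-diagonal blocks of $DZ$ cancel in the symmetric part, and the normal block is zero. Hence $DZ:{\bf T}=\nabla X:{\bf T}^\top$. By \eqref{normal}, identity \eqref{pohoe} becomes
\[
\int X\psi\,dQ_\epsilon+\int DZ:d{\bf T}_\epsilon=O(\epsilon),\qquad Q_\epsilon:=\frac{b'}{tW}\,P_\epsilon\ge0 .
\]
Choosing $X$ with $X\psi=1$ near $\partial M$, we see that $Q_\epsilon$ is bounded. In particular
\begin{equation}\label{rim}
\int b'\,dP_\epsilon=O(\epsilon).
\end{equation}
Let $Q_\epsilon\to Q$. This measure is supported on $\partial M$, where $X\psi=|\nabla\psi|\,X\cdot n$. We obtain
\begin{equation}\label{stat2}
\int_M\nabla X:d{\bf T}^\top+\int_{\partial M}X\cdot n\,|\nabla\psi|\,dQ=0 .
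\end{equation}
By approximation this holds for all $C^1$ fields.

\smallskip
\emph{Step 3. Normal fields.} Take $Z=\varphi(x)y$ in \eqref{pohoe}. On $M$ we have $DZ=\varphi\,\Pi$. Hence
\[
\tr{\bf T}^\perp=-\lim_{\epsilon\to0}\frac{2|y|^2}{\epsilon\,t\,W}\,P_\epsilon .
\]
By \eqref{nondeg} and \eqref{rim}, it follows that
\begin{equation}\label{perp}
\tr{\bf T}^\perp\le0,\qquad\tr{\bf T}^\perp(M)\le-c\,\liminf_{\epsilon\to0}P_\epsilon(\partial\Omega_\epsilon).
\end{equation}

\smallskip
\emph{Step 4. The sign of ${\bf T}^\top$.} Fix $e$, $H\ge1$ and $\eta$, and apply Proposition \ref{unif}(iii) to $\eta(t\,\cdot)$. Then $[\eta(t\,\cdot)]=O(\epsilon)$. By \eqref{normal} we have $|e\cdot\nu|\le C(|\Pi e|+b')$. Using \eqref{rim} and $P_\epsilon\le\zeta_\epsilon$, we get in the limit the inequality of measures
\[
{\bf T}(e,e)\ge-C\big(H^{-\gamma}+H|\Pi e|\big)\,\zeta_0 .
\]
Pass to densities with respect to $|{\bf T}|+\zeta_0$. At almost every point the inequality holds for all integers $H$ and for a countable dense set of unit vectors $e$. By continuity it holds there for all $e$. Taking $e$ tangent to $M$ and letting $H\to\infty$, we find
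\begin{equation}\label{pos}
{\bf T}^\top\ge0 .
\end{equation}

\smallskip
\emph{Step 5. Conclusion.} Let $p=p_S$. Then $\int\tr T=\big(\frac{N-2}2-\frac N{p+1}\big)\int|\nabla u|^2=0$, and so $\tr{\bf T}(M)=0$. By the choice of $\cN$, $P_\epsilon(\partial\Omega_\epsilon)=\frac12$. Thus \eqref{perp} gives $\tr{\bf T}^\top(M)>0$. By \eqref{pos}, a positive multiple of ${\bf T}^\top$ has the form $A\mu$, with $\mu$ a probability measure, $A\ge0$ and $\tr A=1$. By \eqref{stat2}, this is a stationary $1$-varifold.

Let $p>p_S$. As in \eqref{equi}, for every smooth $\varphi$ we have
\[
\int\varphi(t\,\cdot)\big(|\nabla u|^2-u^{p+1}\big)=O(t^2)\int u^2=o(\cN).
\]
As in \eqref{A}, it follows that ${\bf T}=\theta A\mu$, with $\mu$ a probability measure, $A\le I$ and $\tr A=d_p$. By \eqref{perp} and \eqref{pos}, the tangential block satisfies $0\le A^\top\le I$ and $\tr A^\top\ge d_p$. Put $d=\max\{d_p,1\}$. The field $A'=d\,A^\top/\tr A^\top$ satisfies $0\le A'\le I$ and $\tr A'=d$. By \eqref{stat2}, $A'$ and the normalization of $(\tr A^\top)\mu$ form a stationary $d$-varifold.
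\end{proof}

\appendix

\section{Manifolds without stationary varifolds}

Suppose that $\phi\in C^2(M)$ satisfies
\begin{equation}\label{conv}
\partial_n\phi\ge0\ \hbox{ on }\partial M,\qquad A:\nabla^2\phi>0\ \hbox{ on $M$ whenever }0\le A\le I,\ \tr A=d .
\end{equation}
Taking $X=\nabla\phi$ in \eqref{stat}, we see that $M$ carries no stationary $d$-varifold. So Corollary \ref{cor} follows from Theorems \ref{thm1} and \ref{thm2} and the next proposition. For the last sentence of Corollary \ref{cor}(i), note that a $k$-convex domain is $d$-convex for every $d\ge k$.

\begin{proposition}
A function satisfying \eqref{conv} exists in each of the following cases:
\begin{itemize}
\item[(i)] $M=\overline\Omega$ and $\Omega$ is $d$-convex;
\item[(ii)] $M$ is a {\rm CAT(0)} space and $d>0$ is arbitrary.
\end{itemize}
\end{proposition}

\begin{proof}
(i) If $S$ is a symmetric matrix with eigenvalues $\sigma_1\le\sigma_2\le\dots$, the minimum of $A:S$ over the matrices $A$ in \eqref{conv} is $\sigma_1+\dots+\sigma_k+(d-k)\sigma_{k+1}$, where $k$ is the integer part of $d$. Let $\phi_0=(r-\delta)_+^4$ with $r$ small. In $\{\delta<r\}$ the eigenvalues of $D^2\phi_0$ are
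\[
4(r-\delta)^3\frac{\kappa_i}{1-\delta\kappa_i}\quad(1\le i\le N-1),\qquad12(r-\delta)^2 .
\]
The last one is the largest, and $\kappa_i/(1-\delta\kappa_i)\ge\kappa_i$. Hence $A:D^2\phi_0\ge0$ in $\overline\Omega$. Also $\partial_\nu\phi_0=4r^3>0$. We take $\phi=\phi_0+s|x|^2$ with $s>0$ small.

(ii) Fix an interior point $x_0$, and let $\phi_0=\frac12\dist_M(x_0,\cdot)^2$. This function is Lipschitz. By the CAT(0) inequality, its second derivative along unit speed geodesics is at least $1$ in the sense of distributions.

Let $\varrho$ be the distance to $\partial M$. Geodesics of $M$ are $C^{1,1}$, with acceleration bounded in terms of the curvature of $\partial M$ \cite{ABB1}. So $|\ddot\varrho|\le C$ along them in a collar of $\partial M$. Follow the geodesic from $x_0$ to a point $x$ near $\partial M$ backwards for the time $\sqrt{\varrho(x)}$. Since $\varrho$ stays non-negative, $\dot\varrho\le C\sqrt\varrho$ at $x$. Thus $\nabla\phi_0\cdot\nabla\varrho\le C\sqrt\varrho$ almost everywhere near $\partial M$.

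For small $s>0$ let $M_s=\{\varrho\ge s\}$. Apply the Riemannian convolution of Greene and Wu \cite{GW} to $\phi_0$, with a radius which is small enough in terms of $s$. This gives $\phi_s\in C^\infty(M_s)$ with
\[
\nabla^2\phi_s\ge\tfrac12I,\qquad|\nabla\phi_s|\le C,\qquad\partial_n\phi_s\ge-C\sqrt s\ \hbox{ on }\partial M_s ,
\]
where $C$ does not depend on $s$. Let $\Theta_s:M\to M_s$ be a diffeomorphism within $O(s)$ of the identity in $C^2$. For small $s$, the function $\phi_s\circ\Theta_s$ has Hessian at least $\frac14I$ on $M$ and normal derivative at least $-C\sqrt s$ on $\partial M$. Then $\phi=\phi_s\circ\Theta_s+C'\sqrt s\,\psi$ satisfies \eqref{conv}, if $C'$ is large and $s$ is small.
\end{proof}

\end{document}
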